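\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\renewcommand{\d}{\underline{d}}
\newcommand{\e}{\underline{e}}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}

\title{Large configurations on a circle are not even nearly-Ramsey}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $k$-tuple of positive numbers with sum $1$ is \emph{Ramsey} if every two-colouring of the circle of unit perimeter has $k$ points of one colour that cut it into arcs of these lengths, in some order. It is \emph{nearly-Ramsey} if this holds up to an arbitrarily small error. Damásdi, Frankl, Pach and Pálvölgyi proved that for $k\geq 3$ a Ramsey tuple must be proportional to $(2^{k-1},\dots,2,1)$, and Stromquist conjectured that this tuple is always Ramsey.

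We prove that no $k$-tuple is Ramsey for $k\geq 20$, and that none is even nearly-Ramsey for $k\geq 21$. In fact, for $k\geq20$ there is a colouring in which every copy of Stromquist's tuple has $\Omega(k)$ points of each colour. For smaller $k$, we show that the nearly-Ramsey tuples consist of two one-parameter families and part of an explicit finite list. This confirms the conjectured classification of nearly-Ramsey triples. We also prove the conjecture that Stromquist's tuple occurs in every uniform colouring.
\end{abstract}

\maketitle

\section{Introduction}

However we two-colour the vertices of a regular heptagon, three vertices of one colour cut its circumcircle into arcs in the ratio $1:2:4$. This was shown by Bialostocki and Nielsen \cite{BN}. While solving a problem in the \emph{American Mathematical Monthly}, Stromquist found by computer that the regular $31$-gon has the same property for the ratio $1:2:4:8:16$, if the arcs may come in any order. He conjectured that the pattern continues (see \cite{DFPP} for the history).

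We use the terminology of Damásdi, Frankl, Pach and Pálvölgyi \cite{DFPP}. Let $S=\mathbb R/\mathbb Z$, and let $\d=(d_1,\dots,d_k)$ satisfy $d_1\geq\dots\geq d_k>0$ and $\sum d_i=1$. Unless stated otherwise, $k\geq3$. A \emph{copy} of $\d$ is a set of $k$ points cutting $S$ into arcs of lengths $d_1,\dots,d_k$ in some order. Moving each point of a copy by at most $\varepsilon$ gives an \emph{$\varepsilon$-close copy}. The tuple $\d$ is \emph{Ramsey} if every two-colouring of $S$ contains a monochromatic copy of it. It is \emph{nearly-Ramsey} if every two-colouring contains a monochromatic $\varepsilon$-close copy for every $\varepsilon>0$. We write $(a_1:\dots:a_k)$ for the tuple proportional to $(a_1,\dots,a_k)$, and call
\[P_k=(2^{k-1}:\dots:2:1)\]
the \emph{$(k,2)$-power}.

\begin{conjecture}[Stromquist's conjecture]\label{conj:str}
The tuple $P_k$ is Ramsey for every $k\geq3$.
\end{conjecture}

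The main result of \cite{DFPP} is that no $k$-tuple other than $P_k$ can be Ramsey. The same paper verifies Conjecture \ref{conj:str} for $k\leq7$ with a SAT solver. Our main result removes the last candidate for large $k$, and does so even when small errors are allowed.

\begin{theorem}\label{thm:main}
For $k\geq20$ there is no Ramsey $k$-tuple. For $k\geq21$ there is no nearly-Ramsey $k$-tuple.
\end{theorem}

By the result just quoted, the first statement only needs to be proved for $P_k$. In Section \ref{sec:powers} we prove more.

\begin{theorem}\label{thm:linear}
For every $k\geq20$ there is a two-colouring of $S$ in which every copy of $P_k$ has at least $\frac1{14}\floor{k/20}$ points of each colour.
\end{theorem}

Our colouring is pulled back from a periodic colouring of the plane by red and blue stripes, and the two colours fail for different reasons. A blue copy would have to pass from one stripe to the next without ever returning. A red copy would stay in one stripe, but could not drift along it far enough to close up. The argument for red grew out of the ten-arc counterexample to the majority version of Conjecture \ref{conj:str} in \cite[Section 5]{DFPP}.

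\smallskip
The main result of \cite{DFPP} uses only the \emph{uniform} colourings $c_t$, which consist of $2t$ equal arcs of alternating colours. In Section \ref{sec:uniform} we confirm \cite[Conjecture 3.1]{DFPP}, which shows that these colourings cannot give Theorem \ref{thm:main}.

\begin{theorem}\label{thm:uniform}
Every uniform colouring contains a monochromatic copy of $P_k$ for every $k$.
\end{theorem}

\smallskip
The second statement of Theorem \ref{thm:main} needs more work, since a nearly-Ramsey tuple need not be a $(k,2)$-power. For a tuple $\e$ of length at least two let $H(\e)=(\frac12,\frac12e_1,\frac12e_2,\dots)$, and put
\[Q_k=(2^{k-1}+1:2^{k-2}:\dots:2:1),\qquad X=(7:3:2),\qquad Y=(9:2:1).\]
In Section \ref{sec:robust} we prove the following.

\begin{theorem}\label{thm:robust}
Every nearly-Ramsey tuple is one of the following:
\begin{enumerate}
\item[(i)] $P_k$ with $k\leq20$;
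\item[(ii)] $Q_3$, $X$, $Y$, or a tuple of the form $(\frac12,a,b)$ or $(\frac12,\frac14,a,b)$;
\item[(iii)] one of the fourteen tuples $Q_4$, $H(Q_3)$, $H(X)$, $H(Y)$, $H^3(2:1)$, $H^3(3:1)$, $H^3(3:2)$, $H^3(6:1)$, $H^4(2:1)$, and $H(P_n)$ with $n\in\{3,4,5,7,11\}$.
\end{enumerate}
All tuples in {\rm(ii)} are nearly-Ramsey.
\end{theorem}

Every tuple on this list has at most $20$ entries, so this completes the proof of Theorem \ref{thm:main}. For $k\in\{7,9,10,11\}$ and for $k\geq13$, it gives the conclusion of the main theorem of \cite{DFPP} under the weaker nearly-Ramsey hypothesis. For $k=3$, it shows that the nearly-Ramsey triples are exactly $P_3$, $Q_3$, $X$, $Y$ and those with $d_1=\frac12$, which is \cite[Conjecture 4.1]{DFPP}. None of our proofs uses a computer.

\section{Large $(k,2)$-powers are not Ramsey}\label{sec:powers}

We begin with the colouring of the plane. Define $g\colon\mathbb R\to\mathbb R$ by
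\[g(z)=\min\left(\tfrac73z,40\right)\quad(0\leq z\leq127),\qquad g(z+127)=g(z)+40.\]
This function is continuous and non-decreasing, it has slope $\frac73$ wherever $g(z)\notin40\mathbb Z$, and
\[g(z+b)-g(z)\leq\min\left(\tfrac73b,40\right)\qquad\text{for }0\leq b\leq127.\]
Consider the strip
\[\Sigma=\{(v,z)\in\mathbb R^2: -g(z)\leq v<128-g(z)\}.\]
Colour $(v,z)\in\Sigma$ \emph{red} if $v<69-g(z+11)$, and \emph{blue} otherwise. The translates of $\Sigma$ by the multiples of $(128,0)$ partition the plane, and we extend the colouring periodically. Both $\Sigma$ and its colouring are invariant under translation by $(-40,127)$. Hence the colour of a point depends only on its class modulo the lattice
\[\Lambda=\mathbb Z(128,0)+\mathbb Z(-40,127).\]
All congruences between vectors are modulo $\Lambda$.

We call the following nine vectors \emph{types}, and give each a \emph{weight} $w$.
\[
\begin{array}{c|ccccccccc}
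a&40&32&31&20&10&0&-48&-64&-59\\
b&1&4&-31&-44&-22&64&2&8&-11\\\hline
w&2&1&1&0&0&0&-2&-2&-2
\end{array}
\]
A \emph{move} of type $(a,b)$ and \emph{loss} $j$ is a vector $(a-11j,b')$, where $j\geq0$ is an integer and $b'\leq b$ is real. Its \emph{value} is $w-j$. We measure the progress of a red walk by
\[\Psi(v)=\floor*{\frac v{40}}+\floor*{\frac{v+11}{40}}.\]
This function jumps by one at the numbers congruent to $0$ or $29$ modulo $40$. Thus
\begin{equation}\label{eq:psi}
\Psi(v+40)=\Psi(v)+2,\qquad\Psi(v+29)\geq\Psi(v)+1,\qquad\Psi(v-11)\geq\Psi(v)-1.
\end{equation}

\begin{lemma}\label{lem:step}
Let $(v,z),(v',z')\in\Sigma$, and suppose that $(v'-v-128m,z'-z)$ is a move of type $(a,b)$ and loss $j$, where $m\in\mathbb Z$. Let $w$ be the weight of $(a,b)$.
\begin{enumerate}
\item[(a)] We have $m\geq-1$. If $a<0$, or if the two points have the same colour, then $m\geq0$.
\item[(b)] If both points are blue and the type is $(-59,-11)$, then $m\geq1$.
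\item[(c)] We have $\Psi(v')-\Psi(v)\geq w-j-7$. If both points are red, then $\Psi(v')-\Psi(v)\geq w-j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $v'-v\leq a+128m$ and $z'\leq z+b$. Since both points lie in $\Sigma$,
\[128m>-128-\big[a+g(z+b)-g(z)\big].\]
The bracket is at most $80$, and it is negative if $a<0$. So $m\geq-1$, and $m\geq0$ if $a<0$.

If both points are blue, then $v'\geq69-g(z'+11)$ and $v<128-g(z)$, so
\[128m>-59-\big[a+g(z+b+11)-g(z)\big].\]
The bracket is at most $68$ for $(40,1)$, at most $67$ for $(32,4)$, and at most $60$ for the other types. Hence $m\geq0$. For $(-59,-11)$ it is at most $-59$, which gives (b).

If both points are red, then $v'\geq-g(z')$ and $v<69-g(z+11)$, so
\begin{equation}\label{eq:red}
v'-v>-69+g(z+11)-g(z').
\end{equation}
Therefore $128m>-69-[a+g(z+b)-g(z+11)]$. This bracket is at most $40$, because the only type with $b>11$ has $a=0$. So $m\geq0$, and (a) is proved.

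By \eqref{eq:psi}, decreasing the argument of $\Psi$ by $128$ lowers its value by at most $7$, and decreasing it by $64$ lowers its value by at most $4$. Together with (a) and \eqref{eq:psi}, this proves (c), except when both points are red, $a<0$ and $m=0$. In that case $v'-v\leq a$ and $z'<z+11$, and it suffices to show $\Psi(v')\geq\Psi(v)-2$.

Suppose that this fails. Then $\Psi$ has a jump at some $c$ with $v'<c$ and $c+40\leq v$. As both points are red,
\[-c<-v'\leq g(z')\leq g(z+11)<69-v\leq29-c.\]
Since $c\equiv0$ or $29\pmod{40}$, the interval $(-c,29-c)$ contains no multiple of $40$. So $g$ has slope $\frac73$ throughout $[z',z+11]$, and \eqref{eq:red} gives
\[v'-v>-69+\tfrac73(11-b).\]
The right-hand side is at least $a$ for each of $(-48,2)$, $(-64,8)$ and $(-59,-11)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:walk}
Let $p\geq1$ be an integer, and let $Z_0,\dots,Z_k\in\mathbb R^2$. Suppose that each $Z_i-Z_{i-1}$ is congruent to a move, and that
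\begin{enumerate}
\item the sum of these $k$ moves is $2p\,(-40,127)$,
\item exactly $p$ of them have type $(-59,-11)$,
\item the sum of their values is $-3p$.
\end{enumerate}
Then each colour occurs at least $p/14$ times among $Z_1,\dots,Z_k$.
\end{lemma}

\begin{proof}
Start at a point of $\Sigma$ congruent to $Z_0$. Make the moves in order, and after the $i$-th one add the vector $(128m_i,0)$ that brings us back to $\Sigma$. The points visited are congruent to the $Z_i$, so they have the same colours. As $\Sigma$ is invariant under $(-40,127)$, condition (1) gives $\sum m_i=0$. Hence the first coordinate changes by $-80p$ in total, and $\Psi$ changes by $-4p$.

Let $R$ be the number of steps with at least one red end, and $B$ the number with at least one blue end. Parts (a) and (b) of Lemma \ref{lem:step} give $0=\sum m_i\geq p-R$. Part (c) gives $-4p\geq-3p-7B$. So $R\geq p$ and $B\geq p/7$. Since $Z_k\equiv Z_0$, we may regard the walk as closed. Each point is then an end of two steps, and the lemma follows.
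\end{proof}

To pass to the circle, we use a list $L$ of twenty vectors. It starts with $(0,32),(0,64)$, continues with two copies of the block
\[(40,1),\ (-48,2),\ (32,4),\ (-64,8),\ (0,16),\ (0,32),\ (0,64),\]
and ends with
\[(40,1),\ (-59,-11),\ (10,-22),\ (20,-44).\]
These are moves of loss $0$, where the vectors $(0,b)$ have type $(0,64)$. Their sum is $(-69,274)$, and their values add up to $-2$. If we read $L$ cyclically, each vector is congruent to twice the previous one, with two exceptions. Writing $u=(-11,-13)$, these are
\begin{equation}\label{eq:exceptions}
(-59,-11)\equiv2\,(40,1)+u,\qquad(0,32)\equiv2\,(20,-44)+(0,-7).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Put $p=\floor{k/20}$ and $N=2^k-1$. Let $s_0,\dots,s_{k-1}$ consist of $k-20p$ copies of $(0,32)$ followed by $p$ copies of $L$, and let $s_k=s_0$. Then $s_j\equiv2s_{j-1}+u_j$ for $1\leq j\leq k$, where the non-zero $u_j$ are $p$ copies of $u$, $p$ copies of $(0,-7)$ and $k-20p$ copies of $(0,-32)$. By induction,
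\begin{equation}\label{eq:si}
s_i\equiv2^is_0+\sum_{j=1}^i2^{i-j}u_j\qquad(0\leq i\leq k).
\end{equation}
For $y\in\mathbb R$ define
\[\Phi(y)=\floor{Ny}\,s_0+\sum_{j=1}^k\floor{2^{k-j}y}\,u_j.\]
The case $i=k$ of \eqref{eq:si} shows that $\Phi(y+1)\equiv\Phi(y)$. So we may give $y\in S$ the colour of $\Phi(y)$.

Take a copy of $P_k$, and lift it to real numbers $y_0<\dots<y_k=y_0+1$. Along the arc of length $2^i/N$, the quantity $\floor{Ny}$ grows by exactly $2^i$. The quantity $\floor{2^{k-j}y}$ grows by at least $2^{i-j}$ if $j\leq i$, and by at least $0$ otherwise. For fixed $j$ these lower bounds add up to $2^{k-j}-1$, while the total growth is $2^{k-j}$. Thus the bound is exceeded on exactly one arc, and there by one.

By \eqref{eq:si}, the increments of $\Phi$ along the arcs are therefore congruent to the vectors obtained from $s_0,\dots,s_{k-1}$ by adding each $u_j$ to exactly one of them. These vectors are moves with the same types as the $s_i$, and their total loss is $p$. Their values add up to $-2p-p$, and their sum is
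\[p\big((-69,274)+(-11,-13)+(0,-7)\big)=2p\,(-40,127).\]
Now apply Lemma \ref{lem:walk} to $Z_i=\Phi(y_i)$.
\end{proof}

A small change to $\Phi$ lets us exclude $\varepsilon$-close copies as well.

\begin{lemma}\label{lem:near}
The tuple $P_k$ is not nearly-Ramsey for $k\geq21$, and $H(P_{k-1})$ is not nearly-Ramsey for $k\geq22$.
\end{lemma}

\begin{proof}
Let $\kappa=2$ for $P_k$ and $\kappa=3$ for $H(P_{k-1})$, and put $M=2^k-\kappa$. In both cases the arc lengths $\ell_0<\dots<\ell_{k-1}$ satisfy
\begin{equation}\label{eq:open}
0<M\ell_i<2^i\ \text{ for all }i,\qquad\ell_{k-3}>\tfrac18,\qquad\ell_{k-2}>\tfrac28,\qquad\ell_{k-1}>\tfrac38.
\end{equation}
If $\varepsilon$ is small enough, the same holds for the arcs of every $\varepsilon$-close copy.

Let $s_i=(0,2^{25-k+i})$ for $0\leq i<k-20$, and let $s_{k-20},\dots,s_{k-1}$ be the list $L$. By \eqref{eq:exceptions},
\[s_i\equiv2^is_0+\floor{2^{i+3-k}}\,u\quad(0\leq i<k),\qquad2^ks_0+8u\equiv(0,39).\]
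Put $f=\kappa s_0-(0,39)$. Its first coordinate is zero, and our assumption on $k$ makes its second coordinate negative. The map
\[\Phi(y)=\floor{My}\,s_0+\floor{8y}\,u+\floor y\,f\]
satisfies $\Phi(y+1)\equiv\Phi(y)$, so again it defines a colouring of $S$.

Consider $k$ points whose arcs satisfy \eqref{eq:open}. Along the arc $\ell_i$, the quantity $\floor{My}$ grows by at most $2^i$, and the total shortfall is $2^k-1-M=\kappa-1$. The quantity $\floor{8y}$ grows by at least $1,2,3$ along $\ell_{k-3},\ell_{k-2},\ell_{k-1}$, and by at least $0$ elsewhere, so its total excess is $2$. Hence the increments of $\Phi$ are congruent to the vectors obtained from
\[s_0,\ \dots,\ s_{k-2},\ s_{k-1}-u=(31,-31)\]
by distributing among them $\kappa-1$ copies of $-s_0$, two copies of $u$ and one copy of $f$. The resulting vectors are moves, and one of them has type $(-59,-11)$. Their weights add up to $-1$ and their total loss is $2$. Their sum is
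\[\big((0,32)-s_0\big)+(-69,274)+u-(\kappa-1)s_0+f=(-80,254).\]
By Lemma \ref{lem:walk} with $p=1$, both colours occur among the $k$ points.
\end{proof}

\section{Uniform colourings contain all $(k,2)$-powers}\label{sec:uniform}

We first prove \cite[Conjecture 3.1]{DFPP}, which is the following balancing statement.

\begin{proposition}\label{prop:balance}
Let $x_1,\dots,x_k\in(-1,1)$ satisfy $x_{i+1}\equiv2x_i\pmod2$ for every $i$, where $x_{k+1}=x_1$. Then these numbers can be ordered so that all partial sums lie in $[0,1)$.
\end{proposition}

\begin{proof}
If one $x_i$ is zero, then all are, so assume that none is. Let $\sigma_i\in(0,2)$ be congruent to $-x_i$ modulo $2$. If $x_i<0$, then $\sigma_i=-x_i$ and $\sigma_{i+1}=-2x_i$. If $x_i>0$, then $\sigma_i=2-x_i$ and $\sigma_{i+1}=2-2x_i$. In both cases $\sigma_i=\sigma_{i+1}+x_i$.

Place two tokens in $[0,1]$ so that their positions have sum $\sigma_{i+1}$. If $x_i<0$, the higher token is at $-x_i$ or above. If $x_i>0$, the lower token is at $1-x_i$ or below. Move that token by $x_i$. It stays in $[0,1]$, and the sum of the positions becomes $\sigma_i$. After sorting the positions, this rule defines a continuous map $I_{i+1}\to I_i$, where $I_i$ is the segment
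\[I_i=\{(y,y'):0\leq y\leq y'\leq1,\ y+y'=\sigma_i\}.\]
The composition of these $k$ maps takes $I_{k+1}=I_1$ to itself, so it has a fixed point.

Starting from the fixed point, the tokens either exchange positions or return to their own. Thus $x_1,\dots,x_k$ are the steps of one or two closed walks in $[0,1]$. Start each walk at its lowest point, translate that point to $0$, and concatenate the walks. All partial sums now lie in $[0,1]$. None of them equals $1$, because each $(2^k-1)x_i$ is an even integer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
We may assume that $c_t$ colours $y$ red whenever $2ty\in(0,1)$ modulo $2$. The number $2^it/(2^k-1)$ is not an odd integer, so it is congruent modulo $2$ to some $x_i\in(-1,1)$. Lay off the arcs $2^{i-1}/(2^k-1)$ in the order given by Proposition \ref{prop:balance}, starting from a sufficiently small $y>0$. All their endpoints are red.
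\end{proof}

\section{Nearly-Ramsey tuples}\label{sec:robust}

In this section we prove Theorem \ref{thm:robust}. For a positive integer $t$, we say that $t\d$ \emph{fits} if there are real numbers $x_i\equiv td_i\pmod1$ which, in some order, are the steps of a closed walk in $[0,\frac12]$. We call $\d$ \emph{blocked} if some $t\d$ does not fit.

A nearly-Ramsey tuple is not blocked. Indeed, by compactness it has a copy in the closure of a colour class of $c_t$, and multiplication by $t$ maps this copy into a closed semicircle.

Suppose that $\d$ is not blocked. Putting $n_i=td_i-x_i$, we see that for every positive integer $t$ there are integers $n_i$ with
\begin{equation}\label{eq:round}
|n_i-td_i|\leq\tfrac12,\qquad n_1+\dots+n_k=t.
\end{equation}
We call a tuple with this property \emph{roundable}.

With strict inequality, \eqref{eq:round} is the condition used in \cite{DFPP}, and only $P_k$ satisfies it. That fact is also the small deviations conjecture of Brauner and Crama \cite{BC}, proved by Kubiak \cite{Ku} and by Brauner and Jost \cite{BJ}. It is a special case of Fraenkel's conjecture on Beatty sequences, of which Tan and Zhang \cite{TZ} have recently given a proof. Here half-integers may be rounded either way, so we do not obtain a partition into Beatty sequences, and new solutions appear. We find them by deleting the largest entry, in analogy with the deletion of the most frequent letter from a balanced sequence \cite{Ti}.

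\begin{lemma}\label{lem:round}
Let $\d$ be a roundable $k$-tuple with $k\geq3$. Then either $\d=H(\e)$ for a roundable $\e$, or $\d$ is one of $P_k$, $Q_k$, $X$, $Y$.
\end{lemma}

\begin{proof}
We use induction on $k$. Taking $t=1$ gives $d_1\geq\frac12$. Put $r=1-d_1$ and $\e=(d_2:\dots:d_k)$. If $d_1=\frac12$, then $\d=H(\e)$, and the even values of $t$ show that $\e$ is roundable. So assume $r<\frac12$.

List the numbers $(h-\frac12)/e_i$, over all $i$ and all integers $h\geq1$, as $q_1\leq q_2\leq\cdots$. Let $J_j$ be the open interval between $q_j$ and $j-\frac12$. Given $t$, put $y=tr$ and $m=n_2+\dots+n_k$. By \eqref{eq:round},
\[|m-y|\leq\tfrac12,\qquad\#\{j:q_j<y\}\leq m\leq\#\{j:q_j\leq y\}.\]
This excludes both $q_j<y<j-\frac12$ and $j-\frac12<y<q_j$. Thus \emph{no $J_j$ contains a multiple of $r$}. In particular, $J_j$ has length at most $r$, and $j-1<q_j<j$. It follows that $\e$ is roundable, and that no entry of $\e$ is a fraction with even reduced denominator.

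If $k\geq4$, induction now gives $\e=P_{k-1}$. If $k=3$, then $e_1>\frac12$, and $e_1$ is rational because the $q_j$ keep a distance of at least $\frac12-r$ from the integers. In both cases $e_1=A/D$ in lowest terms, where $D$ is odd, $A<D<2A$, and every $De_i$ is an integer. Hence $A\geq2$ and $J_{j+D}=J_j+D$.

As $D$ is invertible modulo $2A$, some $q_j$ has fractional part $\frac1{2A}$. The corresponding $J_j$ has length $\frac12-\frac1{2A}$, so
\begin{equation}\label{eq:r}
r\geq\tfrac12-\tfrac1{2A}\geq\tfrac14.
\end{equation}
If $D/r$ were not an integer, the positive multiples of $r$ modulo $D$ would be dense, or equally spaced with gaps at most $r/2<\frac14$. They would then meet this $J_j$ modulo $D$, which is impossible. So $V=D/r$ is an integer. Write $V=2D+c$ with $c\geq1$. Then
\[d_1=\frac12+\frac c{2V},\qquad d_2=\frac AV,\qquad cA\leq V,\]
where the last inequality is the first one in \eqref{eq:r}.

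If $d_1\geq\frac34$, then \eqref{eq:r} forces $r=\frac14$, $A=2$ and $D=3$, so $\d=Y$. Otherwise $t=2$ shows that $d_2\geq\frac14$, that is, $V\leq4A$. If $k\geq4$, then $D=2A-1$, so $c\leq2$, and $\d$ is $P_k$ or $Q_k$.

It remains to treat $k=3$. Write $D=A+B$, so that $d_3=B/V$. Taking $t=3$ gives $d_3\leq\frac16$.

\textbf{Case 1: $d_2=\frac14$.} Here $c=2(A-B)\leq4$, and $A-B$ is odd, so $B=A-1$. Now $d_3\leq\frac16$ gives $A\leq3$, and $\d$ is $Q_3$ or $X$.

\textbf{Case 2: $d_2>\frac14$ and $c>2B$.} Since $cA\leq V<4A$, we have $c=3$ and $B=1$. Then $3A\leq2A+5<4A$ and $A$ is even, so $A=4$. But $(8:4:1)$ violates \eqref{eq:round} for $t=4$.

\textbf{Case 3: $d_2>\frac14$ and $c\leq2B$.} Now $c\leq3$ and $d_1-\frac12\leq d_3$. Let $\tau\geq5$ be the least odd integer with $\tau d_3>\frac12$. For $t=\tau$ we have $n_1\geq\frac{\tau+1}2$ and $n_3\geq1$, so $n_2\leq\frac{\tau-3}2$. For $t=\tau-3$ we have $n_1=\frac{\tau-3}2$ and $n_3=0$, so $n_2=\frac{\tau-3}2$. Consequently
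\[\frac1\tau\leq\frac12-d_2\leq\frac1{2(\tau-3)}.\]
Thus $\tau=5$, $d_2\leq\frac3{10}$ and $d_3>\frac1{10}$. For $t=6$ we get $n_2\geq2$ and $n_3\geq1$, so $d_1\leq\frac7{12}$. For $t=8$ we get $n_2\leq2$ and $n_3\leq1$, so $d_1\geq\frac9{16}$. Hence $6c\leq V\leq8c$. As $V\equiv c+2\pmod4$, the pair $(c,V)$ is $(1,7)$, $(2,12)$, $(2,16)$ or $(3,21)$. The condition $\frac V4<A\leq\frac{3V}{10}$ leaves only $(A,D)=(2,3)$ and $(6,9)$. Since $A$ and $D$ are coprime, $\d=P_3$.
\end{proof}

Most of the tuples allowed by Lemma \ref{lem:round} are nevertheless blocked, because their steps cannot be put in a suitable order. Note that if $t\e$ does not fit, then neither does $2tH(\e)$. So \emph{if $\e$ is blocked, then so is $H(\e)$}.

\begin{lemma}\label{lem:blocked}
The following tuples are blocked:
\begin{enumerate}
\item[(a)] $H^3(1-b,b)$ for $0<b\leq\frac12$ with $b\notin\{\frac13,\frac14,\frac25,\frac17\}$;
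\item[(b)] $Q_n$ for $n\geq5$;
\item[(c)] $H^2(P_n)$ for $n\geq3$;
\item[(d)] the eight tuples in Table \ref{tab:blocked};
\item[(e)] $H(P_n)$ for even $n\geq6$, and for $n\in\{9,13,15,17,19\}$.
\end{enumerate}
\end{lemma}

\begin{table}[!ht]
\centering
\begin{tabular}{|l|c|c|l|c|}
\hline
$\d$&$T$&$t$&$Tx_2,\dots,Tx_k$&interval missed\\\hline
$H(Q_4)$&$32$&$19$&$11,12,6,\mathbf{-13}$&$[13,16]$\\
$H^2(Q_3)$&$32$&$9$&$8,13,\mathbf{-14},9$&$[14,16]$\\
$H^2(X)$&$48$&$9$&$12,15,\mathbf{-21},18$&$[21,24]$\\
$H^2(Y)$&$48$&$13$&$12,21,\mathbf{-22},13$&$[22,24]$\\
$H^4(3:1)$&$64$&$9$&$16,8,\mathbf{-28},27,9$&$[28,32]$\\
$H^4(3:2)$&$80$&$57$&$20,10,\mathbf{-35},11,34$&$[35,40]$\\
$H^4(6:1)$&$112$&$5$&$28,\mathbf{-42},35,30,5$&$[42,56]$\\
$H^5(2:1)$&$96$&$19$&$-24,36,18,\mathbf{-39},38,19$&$[39,48]$\\\hline
\end{tabular}
\medskip
\caption{Here $T$ is the common denominator of $\d$. In each row, no subset of the steps other than the bold one has its sum in the given interval.}
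\label{tab:blocked}
\end{table}

\begin{proof}
Except in (b), we have $d_1=\frac12$. We choose an odd $t$ for which $td_2,\dots,td_k$ have representatives $x_2,\dots,x_k\in(-\frac12,\frac12)$ with sum $\frac12$. If $t\d$ fits, then $x_1=-\frac12$, so the other steps can be ordered into a walk from $0$ to $\frac12$ inside $[0,\frac12]$. In particular,
\begin{equation}\label{eq:subset}
\text{for each $i\geq2$ with $x_i<0$, some $I\subseteq\{2,\dots,k\}\setminus\{i\}$ has }|x_i|\leq\sum_{j\in I}x_j\leq\tfrac12.
\end{equation}
Table \ref{tab:blocked} shows that \eqref{eq:subset} fails for the tuples in (d).

For (a), take $t=5+8j$, and suppose that the fractional part $\beta$ of $tb/8=5b/8+jb$ lies in $(\frac14,\frac38)$. The steps are $\frac14,-\frac38,\frac58-\beta,\beta$. Each positive step is less than $\frac38$, and any two have sum greater than $\frac12$, so \eqref{eq:subset} fails. A suitable $j\geq0$ exists if $b$ is irrational. If $b=p/q$ in lowest terms, we need an integer congruent to $5p$ modulo $8$ in $(2q,3q)$. There is one whenever $q\geq9$. For $b=\frac12,\frac15,\frac16,\frac27,\frac37,\frac18,\frac38$ we take $5,13,13,18,15,21,23$, respectively.

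Part (b) follows, since $2Q_n$ is congruent modulo $1$ to a permutation of $H^{n-2}(\frac12,\frac12)$.

From now on let $N=2^n-1$. For (c), take $t=N+2$. In units of $\frac1{4N}$, the steps are
\[N,\quad N+2,\quad-(2N-4),\quad8,16,\dots,2^n.\]
A set of positive steps containing two of $N$, $N+2$ and $2^n$ has sum greater than $2N$. Any other set of positive steps has sum at most $N+2+2^n-8=2N-5$. So \eqref{eq:subset} fails.

For (e), we use units of $\frac1{2N}$ and an odd $t$ with $0<t<N$. Let $\rho_j$ be the least non-negative residue of $2^jt$ modulo $2N$. The steps are $\xi_j=\rho_{j+1}-\rho_j\in(-N,N)$ for $0\leq j<n$, and their sum is $\rho_n-\rho_0=N$. We show that they cannot form a walk from $0$ to $N$ inside $[0,N]$.

If $n\geq6$ is even, take $t=\frac23N-1$. Then $\xi_j=(-1)^j\frac23N-2^j$ for $j\leq n-2$, and $\xi_{n-1}=\frac43N-2^{n-1}$. There are $\frac n2+1$ positive and $\frac n2-1$ negative steps, so two positive steps are consecutive. But the two smallest positive steps have sum
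\[\xi_{n-2}+\xi_{n-4}=N+\tfrac13(2^{n-4}-1)>N.\]

For $n=9,13,15,17,19$ let, respectively,
\[(m,i,z)=(13,2,10),\ (11,7,8),\ (13,11,2),\ (13,9,8),\ (13,10,4).\]
In each case $i<n$, $z$ is even, and $N\equiv2^i$ and $zN\equiv1$ modulo $m$. Take $t=(zN-1)/m$, so that $mt\equiv-1\pmod{2N}$. Suppose that the walk exists. At any moment, let $y\in[0,N]$ be its position, and let $x\in[0,N]$ be the sum of $2^j$ over the steps $\xi_j$ already made. Since $y\equiv tx\pmod{2N}$, the number $(my+x)/(2N)$ is an integer. Just before the step $\xi_i$ it is at most $\frac{m-1}2$, as $x<N$. Just after that step it is at least $1$, as $x>0$. Its increment $\Delta$ therefore satisfies $2\Delta\geq3-m$. On the other hand, $2N\Delta=m\xi_i+2^i$ gives $2\Delta<m+1$ and $2\Delta\equiv1\pmod m$. No even integer satisfies these three conditions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:robust}]
Let $\d$ be nearly-Ramsey. It is not blocked, so it is roundable. Repeated use of Lemma \ref{lem:round} gives $\d=H^J(\e)$ with $J\geq0$, where $\e$ is a pair, $X$, $Y$, or one of $P_n$, $Q_n$ with $n\geq3$. Lemma \ref{lem:blocked} leaves only the following possibilities.
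\begin{itemize}
\item If $\e=(1-b,b)$, then $J\leq2$, or $J=3$ and $b\in\{\frac13,\frac14,\frac25,\frac17\}$, or $J=4$ and $b=\frac13$.
\item If $\e$ is $Q_3$, $X$ or $Y$, then $J\leq1$. If $\e=Q_n$ with $n\geq4$, then $\d=Q_4$.
\item If $\e=P_n$, then $J=0$, or $J=1$ and $n\in\{3,4,5,7,11\}$, or $J=1$ and $n\geq21$.
\end{itemize}
Lemma \ref{lem:near} excludes $P_n$ and $H(P_n)$ for $n\geq21$. What remains is the list in the theorem.

The triples in (ii) are nearly-Ramsey by \cite[Theorem 1.6]{DFPP}. For $(\frac12,\frac14,a,b)$ we follow the idea of that proof. We may assume that both colours are used, so some point lies in the closures of both colour classes. Starting there, mark eight points whose gaps are alternately $a$ and $b$. One of the two closures contains at least five of them. Two of these five are antipodal, and two of the other three lie on the same side of this pair. As $a+b=\frac14$, these four points form a copy of $(\frac12,\frac14,a,b)$. An arbitrarily small perturbation makes it monochromatic.
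\end{proof}

\section{Concluding remarks}

Our results fall short of a complete classification. By \cite{DFPP} and Theorem \ref{thm:main}, the Ramsey tuples are $P_3,\dots,P_7$ and possibly some of $P_8,\dots,P_{19}$, and we could not decide these twelve cases. Deleting one of the two blocks of $L$ would leave a list of length $13$, but then the count that excludes red copies holds with equality and gives no contradiction. For the nearly-Ramsey property, the undecided cases are $P_8,\dots,P_{20}$ and the fourteen tuples in Theorem \ref{thm:robust}(iii).

\begin{thebibliography}{9}

\bibitem{BN}
A.~Bialostocki and M.~J. Nielsen.
Minimum sets forcing monochromatic triangles.
\emph{Ars Combin.}, 81:297--303, 2006.

\bibitem{BC}
N.~Brauner and Y.~Crama.
The maximum deviation just-in-time scheduling problem.
\emph{Discrete Appl. Math.}, 134:25--50, 2004.

\bibitem{BJ}
N.~Brauner and V.~Jost.
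Small deviations, JIT sequencing and symmetric case of Fraenkel's conjecture.
\emph{Discrete Math.}, 308:2319--2324, 2008.

\bibitem{DFPP}
G.~Damásdi, N.~Frankl, J.~Pach, and D.~Pálvölgyi.
Monochromatic configurations on a circle.
\emph{Combinatorial Theory}, 6(2), \#9, 2026. arXiv:2504.10687.

\bibitem{Ku}
W.~Kubiak.
On small deviations conjecture.
\emph{Bull. Polish Acad. Sci. Tech. Sci.}, 51:189--203, 2003.

\bibitem{TZ}
H.~Tan and Y.~Zhang.
A proof of Fraenkel's conjecture.
arXiv:2609.01570, 2026.

\bibitem{Ti}
R.~Tijdeman.
Fraenkel's conjecture for six sequences.
\emph{Discrete Math.}, 222:223--234, 2000.

\end{thebibliography}

\end{document}
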